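\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ee}{\mathbf{E}}
\newcommand{\hh}{\mathbf{H}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\nn}{\boldsymbol{\nu}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\ld}{\lambda}
\newcommand{\Omext}{\Om_{\mathrm{ext}}}
\newcommand{\rot}{\operatorname{\mathbf{curl}}}
\newcommand{\Rot}{\operatorname{curl}_\Ga}
\newcommand{\Rotv}{\operatorname{\mathbf{curl}}_\Ga}
\newcommand{\Div}{\operatorname{div}_\Ga}
\newcommand{\Grad}{\nabla_\Ga}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\MtE}{\boldsymbol{S}_\Ga}
\newcommand{\Vg}{\mathbf{V}(\Ga)}
\newcommand{\Wg}{\mathbf{W}(\Ga)}
\newcommand{\Lt}{\boldsymbol{L}^2_t(\Ga)}
\newcommand{\hc}{\boldsymbol{H}_{\mathbf{curl}}}
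\newcommand{\hcg}[1]{\boldsymbol{H}^{#1}_{\mathrm{curl}_\Ga}(\Ga)}
\newcommand{\hdg}[1]{\boldsymbol{H}^{#1}_{\mathrm{div}_\Ga}(\Ga)}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\bR}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of well-posedness for electromagnetic scattering with Generalized Impedance Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chaulet proved that the time-harmonic electromagnetic scattering problem is well posed for the thin coating impedance operator $\Rotv\eta\Rot+\ld$, by means of a Helmholtz decomposition built from the Calder\'on operator. We give a proof that needs no decomposition, no regularity theorem and no Fredholm alternative. It consists in testing the boundary equation twice along a weakly null sequence, and it makes the sign assumption on $\Im\eta$ unnecessary. The same test fields handle the two other second order operators studied by Chaulet, for which we remove all assumptions on the imaginary parts of the coefficients.\\[2pt]
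\textbf{Keywords:} Maxwell's equations, Generalized Impedance Boundary Conditions, Thin coatings, Well-posedness
\end{abstract}

\section{Introduction}
Thin coatings and highly conducting bodies are commonly replaced, in electromagnetic scattering, by a Generalized Impedance Boundary Condition
\[
\nn\times\ee+\Z\hh_T=\ff\quad\text{on }\Ga
\]
(see \cite{BenLem08,DurHadJol06}). Here $\Ga$ is the surface of the obstacle, $\nn$ its outward unit normal, $(\ee,\hh)$ the scattered field, $\hh_T$ the tangential part of $\hh$ and $\Z$ a differential operator on $\Ga$. At first order in its thickness, a coating on a perfect conductor leads to
\begin{equation}\label{eq:Zintro}
\Z=\Rotv\eta\Rot+\ld .
\end{equation}
The main theorem of Chaulet \cite[Theorem 4.10]{Cha16} states that the scattering problem for \eqref{eq:Zintro} is well posed if $\ld$ and $\eta$ are bounded, are bounded away from zero, and have non negative real parts and imaginary parts of constant sign. The two signs may differ, and then $\Z$ need not be coercive. Nor is $\ld$ a compact perturbation, since $\Rot$ annihilates all gradients.

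The proof in \cite{Cha16} starts from the surface equation $(\MtE+\Z)\hh_T=\ff$, where $\MtE$ is the Magnetic-to-Electric Calder\'on operator. A non local scalar problem, solved by the Fredholm alternative, yields a Helmholtz decomposition adapted to $\ld$ and $\MtE$. One summand is shown to embed compactly in $L^2$, using a weighted div-curl compactness lemma and Costabel's regularity theorem \cite{Cos90}. A second Fredholm alternative on that summand ends the proof. We know of no later simplification. The general technique for such indefinite problems, which changes the sign of one component of the test field (see \cite{Buf05}), also rests on a decomposition and on a compact embedding for one summand. Other aspects of these boundary conditions are studied in \cite{EllKar22} (m-dissipative Maxwell operators) and \cite{NiKoLu22} (scattering in the time domain).

In this paper we keep the surface equation and the uniqueness argument of \cite{Cha16}, and we replace the existence proof. The uniqueness argument already shows that $\MtE+\Z$ has dense range. It therefore suffices to prove that a weakly null sequence $(\uu_n)$ with $(\MtE+\Z)\uu_n\to0$ converges strongly. The idea is to dispose of the \emph{second order} term first. Up to a small error, the equation says that the scalar $\eta\Rot\uu_n$ has its gradient bounded in $L^2$, so this scalar should converge strongly. One test field shows that it does. Only the term $\ld\uu_n$ then remains, and it is coercive by itself. The terms in $\eta$ and $\ld$ never have to be compared, and the sign of $\Im\eta$ plays no role.

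The tools are classical. Proving a lower bound by contradiction and compactness is the method of Peetre's lemma \cite{Pee61}; see \cite{NguSil20} for arguments of this type for Maxwell's equations. Test fields built from scalar problems are familiar from the T-coercivity method, and the regularity of $\eta\Rot\uu_n$ reflects the reduction of the planar Maxwell system to a scalar equation; for both, see \cite{BoChCi14a,BoChCi14b}. Our contribution is the observation that these tools, used in the above order, make the decomposition unnecessary.

Section \ref{sec:setting} fixes the notation and recalls the standard facts that we use. Section \ref{sec:abstract} reduces well-posedness to a statement on sequences. The main result, Theorem \ref{th:main}, is proved in Section \ref{sec:curl}, and its proof uses nothing that comes later. Sections \ref{sec:full} and \ref{sec:div} treat the two other operators of \cite{Cha16}.

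\section{Setting of the problem and function spaces}\label{sec:setting}
Let $\om>0$, and let $\Om\subset\bR^3$ be a bounded simply connected domain with $C^{1,1}$ boundary $\Ga$ and connected exterior $\Omext:=\bR^3\setminus\overline\Om$. (The connectedness of $\Omext$ is tacit in \cite{Cha16}, where it is needed for unique continuation.) The letter $R$ always denotes a radius for which the ball $B_R$ contains $\overline\Om$, and $\Om_R:=B_R\setminus\overline\Om$. As usual, $\hc(\Om_R)$ is the space of $L^2$ fields with $L^2$ curl. A \emph{radiating field} is a pair $(\ee,\hh)$, belonging to $\hc(\Om_R)^2$ for every $R$, such that
\begin{equation}\label{eq:maxwell}
\begin{gathered}
\rot\hh+i\om\ee=0,\qquad \rot\ee-i\om\hh=0\qquad\text{in }\Omext,\\
\lim_{R\to\infty}\int_{\partial B_R}|\hh\times\hat x-(\hat x\times\ee)\times\hat x|^2\,ds=0,\qquad \hat x:=x/|x|.
\end{gathered}
\end{equation}

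We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\Ga)$, and also of the space $\Lt$ of square integrable tangential fields. Dual spaces consist of antilinear forms, and $\dual{\cdot}{\cdot}$ denotes any duality pairing. For $\xi\in H^1(\Ga)$ let $\Grad\xi$ be the surface gradient and $\Rotv\xi:=-\nn\times\Grad\xi$. For $\uu\in\Lt$, the elements $\Rot\uu$ and $\Div\uu$ of $H^{-1}(\Ga)$ are given by
\begin{equation}\label{eq:defcurl}
\dual{\Rot\uu}{\xi}=(\uu,\Rotv\xi),\qquad \dual{\Div\uu}{\xi}=-(\uu,\Grad\xi)\qquad\forall\,\xi\in H^1(\Ga).
\end{equation}
One has $\Rot\Grad\xi=0$ and $\Div\Rotv\xi=0$. For $s\in\{0,-1/2\}$, the space $\hcg{s}$ consists of the tangential fields of class $H^s$ whose surface curl lies in $H^s(\Ga)$, and carries the graph norm. The space $\hdg{s}$ is defined likewise with the surface divergence. (The spaces with $s=0$ are written with the exponent $1$ in \cite[Section 4]{Cha16}.) Since $L^2(\Ga)$ embeds compactly into $H^{-1/2}(\Ga)$,
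\begin{equation}\label{eq:compact}
\text{the embedding of }\hcg{0}\text{ into }\hcg{-1/2}\text{ is compact.}
\end{equation}

We take from the textbooks \cite{Ces96,ColKre13,Mon03} the following facts, which are also the starting point of \cite{Cha16}. None of them involves an impedance operator.

\begin{theorem}\label{th:classical}
\begin{enumerate}
\item[(i)] The traces $\vv\mapsto\nn\times\vv$ and $\vv\mapsto\vv_T:=(\nn\times\vv)\times\nn$ are continuous from $\hc(\Om_R)$ into $\hdg{-1/2}$ and $\hcg{-1/2}$ respectively, and these two spaces are in duality with pivot $\Lt$. For $\uu,\vv\in\hc(\Om_R)$ smooth near $\partial B_R$,
\begin{equation}\label{eq:green}
\dual{\nn\times\uu}{\vv_T}=\int_{\Om_R}(\uu\cdot\rot\overline\vv-\rot\uu\cdot\overline\vv)\,dx+\int_{\partial B_R}(\hat x\times\uu)\cdot\overline\vv\,ds .
\end{equation}
\item[(ii)] For each $\uu\in\hcg{-1/2}$ there is exactly one radiating field with $\hh_T=\uu$, and
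\[
\|\ee\|_{\hc(\Om_R)}+\|\hh\|_{\hc(\Om_R)}\le C_R\|\uu\|_{\hcg{-1/2}} .
\]
\item[(iii)] Radiating fields are real analytic in $\Omext$. If such a field satisfies $\Re\int_{\partial B_R}(\hat x\times\ee)\cdot\overline\hh\,ds\le0$, then it vanishes outside $B_R$ (Rellich's lemma, \cite[Lemma 9.28]{Mon03}).
\end{enumerate}
\end{theorem}

\section{The abstract boundary value problem}\label{sec:abstract}
Let $\Vg$ be a Hilbert space continuously embedded in $\Lt$, and let $\Z:\Vg\to\Vg^*$ be linear and bounded. Given $\ff\in\Vg^*$, the scattering problem reads
\begin{equation}\label{pb:GIBC}
\text{find a radiating field $(\ee,\hh)$ such that $\hh_T\in\Vg$ and }\ \nn\times\ee+\Z\hh_T=\ff\ \text{ on }\Ga .
\end{equation}
As in \cite{Cha16}, the boundary condition is an identity in the dual of the Hilbert space
\[
\Wg:=\Vg\cap\hcg{-1/2}.
\]
We call \eqref{pb:GIBC} \emph{well posed} if it has a unique solution for every $\ff\in\Vg^*$ and if, for every $R$, there is a constant $C_R$ independent of $\ff$ such that
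\begin{equation}\label{eq:estimate}
\|\ee\|_{\hc(\Om_R)}+\|\hh\|_{\hc(\Om_R)}+\|\hh_T\|_{\Vg}\le C_R\|\ff\|_{\Vg^*}.
\end{equation}

\subsection{Reduction to the surface}
For $\uu\in\hcg{-1/2}$ set $\MtE\uu:=\nn\times\ee$, where $(\ee,\hh)$ is the radiating field with $\hh_T=\uu$. By Theorem \ref{th:classical}, $\MtE$ is bounded from $\hcg{-1/2}$ into its dual, so that
\[
\A:=\MtE+\Z:\Wg\to\Wg^*
\]
is bounded. A radiating field is determined by $\uu=\hh_T$, and it solves \eqref{pb:GIBC} exactly when $\uu\in\Wg$ and $\A\uu=\ff$. In view of Theorem \ref{th:classical}(ii), problem \eqref{pb:GIBC} is thus well posed whenever $\A$ is an isomorphism.

\subsection{A criterion for existence and uniqueness}
The following criterion separates the absorption property of $\Z$ from the one statement that remains to be checked for each operator.

\begin{theorem}\label{th:criterion}
Assume that $\Re\dual{\Z\uu}{\uu}\ge0$ for all $\uu\in\Vg$. Assume also that every sequence $(\uu_n)$ satisfying
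\begin{equation}\label{eq:seq}
\uu_n\rightharpoonup0\ \text{ weakly in }\Wg,\qquad \A\uu_n\to0\ \text{ strongly in }\Wg^*
\end{equation}
tends to $0$ strongly in $\Wg$. Then $\A$ is an isomorphism and \eqref{pb:GIBC} is well posed.
\end{theorem}

\begin{proof}
We first show, by the uniqueness argument of \cite{Cha16}, that
\begin{equation}\label{eq:definite}
\dual{\A\uu}{\uu}=0\quad\Longrightarrow\quad\uu=0 .
\end{equation}
Let $(\ee,\hh)$ be the radiating field with $\hh_T=\uu$. By \eqref{eq:green} and \eqref{eq:maxwell},
\[
\dual{\MtE\uu}{\uu}=i\om\int_{\Om_R}(|\ee|^2-|\hh|^2)\,dx+\int_{\partial B_R}(\hat x\times\ee)\cdot\overline\hh\,ds .
\]
If $\dual{\A\uu}{\uu}=0$, the last integral has real part $-\Re\dual{\Z\uu}{\uu}\le0$. By Theorem \ref{th:classical}(iii) the field vanishes outside $B_R$, hence in all of $\Omext$, and $\uu=0$.

Suppose that $\A\uu_n\to0$ for some sequence of unit vectors of $\Wg$. A subsequence has a weak limit $\uu$. Then $\A\uu=0$, so $\uu=0$ by \eqref{eq:definite}. This subsequence satisfies \eqref{eq:seq} and therefore tends to $0$ strongly, which is absurd. Hence $\A$ is bounded from below: it is injective and its range is closed. If $\vv\in\Wg$ annihilates this range, then $\dual{\A\vv}{\vv}=0$ and $\vv=0$ by \eqref{eq:definite}. The range is thus all of $\Wg^*$.
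\end{proof}

\section{Well-posedness for surface operators of order two}\label{sec:examples}
The operators of this section have coefficients in $L^\infty(\Ga)$ and are defined by
\begin{equation}\label{eq:form}
\dual{\Z\uu}{\vv}=(\eta\Rot\uu,\Rot\vv)-(\ga\Div\uu,\Div\vv)+(\ld\uu,\vv),
\end{equation}
where one of the first two terms may be absent. We always assume that
\begin{equation}\label{eq:absorb}
\Re\ld\ge0,\qquad\Re\eta\ge0,\qquad\Re\ga\le0\qquad\text{a.e. on }\Ga,
\end{equation}
so that $\Re\dual{\Z\uu}{\uu}\ge0$. By Theorem \ref{th:criterion}, it only remains to show that sequences satisfying \eqref{eq:seq} converge strongly. All our test fields come from the next lemma.

\begin{lemma}\label{le:test}
If $g_n\rightharpoonup0$ weakly in $L^2(\Ga)$, there is a sequence $q_n\to0$ in $H^1(\Ga)$ such that
\[
\Rot\Rotv q_n=-\Div\Grad q_n=g_n-q_n .
\]
\end{lemma}

\begin{proof}
By the Riesz theorem there is $q_n\in H^1(\Ga)$ with $(\Grad q_n,\Grad\xi)+(q_n,\xi)=(g_n,\xi)$ for all $\xi\in H^1(\Ga)$. Since $(\Rotv q_n,\Rotv\xi)=(\Grad q_n,\Grad\xi)$, both identities follow from \eqref{eq:defcurl}. The choice $\xi=q_n$ gives $\|q_n\|^2_{H^1(\Ga)}=(g_n,q_n)$. So $(q_n)$ is bounded in $H^1(\Ga)$, hence relatively compact in $L^2(\Ga)$, and therefore $(g_n,q_n)\to0$.
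\end{proof}

\subsection{The case of $\Z=\Rotv\eta\Rot+\ld$}\label{sec:curl}
Here $\Vg=\hcg{0}$. The assumption below is \cite[Hypothesis 4.4]{Cha16} without its condition on the sign of $\Im\eta$.

\begin{hypothesis}\label{hyp:curl}
The functions $\ld,\eta\in L^\infty(\Ga)$ satisfy, almost everywhere and for some $c>0$,
\[
\Re\ld\ge0,\qquad\Re\eta\ge0,\qquad|\ld|\ge c,\qquad|\eta|\ge c,
\]
and $\Im\ld$ does not change sign on $\Ga$.
\end{hypothesis}

\begin{theorem}\label{th:main}
Let $\Z=\Rotv\eta\Rot+\ld$, where $(\ld,\eta)$ satisfies Hypothesis \ref{hyp:curl}. Then for every $\ff\in\Vg^*$ problem \eqref{pb:GIBC} has a unique solution, and this solution satisfies \eqref{eq:estimate} for every $R$.
\end{theorem}

\begin{proof}
Let $(\uu_n)$ satisfy \eqref{eq:seq}. By \eqref{eq:compact}, $\Wg=\Vg$ and $\uu_n\to0$ in $\hcg{-1/2}$. Hence $\MtE\uu_n\to0$, and so $\Z\uu_n\to0$ in $\Vg^*$.

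Apply Lemma \ref{le:test} to $g_n:=\eta\Rot\uu_n$ and set $\vv_n:=\Rotv q_n$. Then $\vv_n\to0$ in $\Lt$ and $\Rot\vv_n=g_n-q_n$. In particular $(\vv_n)$ is bounded in $\Vg$, and
\begin{equation}\label{eq:key}
\|g_n\|^2=\dual{\Z\uu_n}{\vv_n}+(g_n,q_n)-(\ld\uu_n,\vv_n)\longrightarrow0 .
\end{equation}
As $|\eta|\ge c$, this gives $\Rot\uu_n\to0$ in $L^2(\Ga)$. Testing now with $\uu_n$, we find
\[
\int_\Ga\ld|\uu_n|^2\,ds=\dual{\Z\uu_n}{\uu_n}-(g_n,\Rot\uu_n)\longrightarrow0 .
\]
Neither $\Re\ld$ nor $\Im\ld$ changes sign, so the real and imaginary parts of this relation yield
\[
c\|\uu_n\|^2\le\int_\Ga\bigl(\Re\ld+|\Im\ld|\bigr)|\uu_n|^2\,ds\longrightarrow0 .
\]
Thus $\uu_n\to0$ in $\Vg$, and Theorem \ref{th:criterion} applies.
\end{proof}

\subsection{The case of $\Z=\Rotv\eta\Rot+\Grad\ga\Div+\ld$}\label{sec:full}
Here $\Vg=\hcg{0}\cap\hdg{0}$. In this case and the next, $\ld$ may vanish, and we control the $L^2$ norm by the classical inequality
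\begin{equation}\label{eq:hodge}
\|\uu\|\le C\bigl(\|\Div\uu\|_{H^{-1}(\Ga)}+\|\Rot\uu\|_{H^{-1}(\Ga)}\bigr)\qquad\forall\,\uu\in\Lt .
\end{equation}
To see it, note that our assumptions on $\Om$ make $\Ga$ connected and simply connected. Hence $\uu=\Grad a+\Rotv b$ with $\|a\|_{H^1(\Ga)}+\|b\|_{H^1(\Ga)}\le C\|\uu\|$ (see \cite{BuCoSh02}), and $\|\uu\|^2=-\dual{\Div\uu}{a}+\dual{\Rot\uu}{b}$.

The next result contains \cite[Theorem 4.2]{Cha16}, where $\Im\eta$ and $\Im\ga$ must have constant and opposite signs.

\begin{theorem}\label{th:full}
Let $\ld,\eta,\ga\in L^\infty(\Ga)$ satisfy \eqref{eq:absorb}, with $|\eta|\ge c$ and $|\ga|\ge c$ a.e.\ for some $c>0$. Then problem \eqref{pb:GIBC} with $\Z=\Rotv\eta\Rot+\Grad\ga\Div+\ld$ is well posed.
\end{theorem}

\begin{proof}
Let $(\uu_n)$ satisfy \eqref{eq:seq}. As before, $\Wg=\Vg$ and $\Z\uu_n\to0$ in $\Vg^*$. The fields $\vv_n$ of the previous proof have zero divergence. They are therefore bounded in the present space $\Vg$, relation \eqref{eq:key} is unchanged, and $\Rot\uu_n\to0$ in $L^2(\Ga)$.

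Next apply Lemma \ref{le:test} to $g_n:=\ga\Div\uu_n$ and set $\vv_n:=\Grad q_n$. Then $\vv_n\to0$ in $\Lt$, $\Rot\vv_n=0$ and $\Div\vv_n=q_n-g_n$. By \eqref{eq:form}, relation \eqref{eq:key} holds for these sequences too, so $\Div\uu_n\to0$ in $L^2(\Ga)$. Finally $\|\uu_n\|\to0$ by \eqref{eq:hodge}, and $\uu_n\to0$ in $\Vg$.
\end{proof}

\subsection{The case of $\Z=\Grad\ga\Div+\ld$}\label{sec:div}
Here $\Vg=\hdg{0}$. The operator $\Z$ gives no control of $\Rot\uu$, which has to come from $\MtE$. It is provided by the following lemma, proved in the appendix.

\begin{lemma}\label{le:energy}
There is $c_0>0$ such that every sequence $(\uu_n)$ which is bounded in $\Lt$ and tends to $0$ weakly in $\hcg{-1/2}$ satisfies
\[
\Im\dual{\MtE\uu_n}{\uu_n}\ge c_0\|\uu_n\|^2_{\hcg{-1/2}}+o(1).
\]
\end{lemma}

\begin{theorem}\label{th:div}
Let $\ld,\ga\in L^\infty(\Ga)$ satisfy $\Re\ld\ge0$, $\Re\ga\le0$ and $|\ga|\ge c$ a.e.\ for some $c>0$. Then problem \eqref{pb:GIBC} with $\Z=\Grad\ga\Div+\ld$ is well posed.
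\end{theorem}

\begin{proof}
Let $(\uu_n)$ satisfy \eqref{eq:seq}, and take again $g_n:=\ga\Div\uu_n$ and $\vv_n:=\Grad q_n$. Since $\Rot\vv_n=0$, the sequence $(\vv_n)$ is bounded in $\Wg$ and tends to $0$ in $\hcg{-1/2}$. Hence
\[
\dual{\Z\uu_n}{\vv_n}=\dual{\A\uu_n}{\vv_n}-\dual{\MtE\uu_n}{\vv_n}\to0,
\]
and \eqref{eq:key} gives $\Div\uu_n\to0$ in $L^2(\Ga)$. Moreover $\Rot\uu_n$ tends to $0$ weakly in $H^{-1/2}(\Ga)$, hence strongly in $H^{-1}(\Ga)$. By \eqref{eq:hodge}, $\uu_n\to0$ in $\Vg$. Consequently $\dual{\MtE\uu_n}{\uu_n}=\dual{\A\uu_n}{\uu_n}-\dual{\Z\uu_n}{\uu_n}\to0$, and Lemma \ref{le:energy} shows that $\uu_n\to0$ in $\hcg{-1/2}$ as well.
\end{proof}

\begin{remark}
Theorem \ref{th:div} contains \cite[Theorem 4.12]{Cha16}, which requires $\Im\ld\ge c$ and $\Im\ga\le-c$. Existence for other signs is left open in \cite[Remark 4.13]{Cha16}, and Theorem \ref{th:div} settles this question when $\ga$ is bounded away from zero. We do not treat degenerate coefficients $\ga$, which that remark also discusses.
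\end{remark}

\begin{remark}
The two abstract existence results \cite[Theorems 3.5 and 3.6]{Cha16} also follow from Theorem \ref{th:criterion}. Assume that $\Re\dual{\Z\uu}{\uu}\ge0$ on $\Vg$, and let $(\uu_n)$ satisfy \eqref{eq:seq}. If $\Vg$ embeds compactly into $\hcg{-1/2}$ and $\Z$ is a compact perturbation of an isomorphism $\mathcal T$, then $\mathcal T\uu_n\to0$. If instead $\Im\dual{\Z\uu}{\uu}\ge c\|\uu\|^2_{\Vg}$ with $c>0$, then Lemma \ref{le:energy} gives
\[
c\|\uu_n\|^2_{\Vg}+c_0\|\uu_n\|^2_{\hcg{-1/2}}\le\Im\dual{\A\uu_n}{\uu_n}+o(1)\to0 .
\]
In both cases $\uu_n\to0$ in $\Wg$.
\end{remark}

\section*{Appendix -- proof of Lemma \ref{le:energy}}
We use here, and only here, Costabel's theorem: on a bounded Lipschitz domain $\mathcal O\subset\bR^3$, a family of fields bounded in $L^2(\mathcal O)^3$, whose curls and divergences are bounded in $L^2$ and whose tangential traces are bounded in $L^2(\partial\mathcal O)^3$, is bounded in $H^{1/2}(\mathcal O)^3$. (See \cite{Cos90} and \cite[Theorem 3.47]{Mon03}; the topological assumptions of \cite{Cos90} are removed by a partition of unity.)

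Fix $R$ and a real function $\chi\in C_c^\infty(B_{2R})$ equal to $1$ on $B_R$. Let $(\ee_n,\hh_n)$ be the radiating field with $(\hh_n)_T=\uu_n$. By Theorem \ref{th:classical}(ii), $\ee_n$ and $\hh_n$ tend to $0$ weakly in $\hc(\Om_{2R})$, and $\operatorname{div}\hh_n=0$ by \eqref{eq:maxwell}. The fields $\chi\hh_n$ thus have curl and divergence bounded in $L^2$ on $\Om_{2R}$, and their tangential trace is $\uu_n$ on $\Ga$ and $0$ on $\partial B_{2R}$. They are therefore bounded in $H^{1/2}(\Om_{2R})^3$, so that $\chi\hh_n\to0$ strongly in $L^2(\Om_{2R})^3$. Formula \eqref{eq:green} on $\Om_{2R}$, applied to $\ee_n$ and $\chi^2\hh_n$, now gives
\begin{align*}
\dual{\MtE\uu_n}{\uu_n}&=i\om\int_{\Om_{2R}}\bigl(|\chi\ee_n|^2-|\chi\hh_n|^2\bigr)\,dx+2\int_{\Om_{2R}}\ee_n\cdot\bigl(\nabla\chi\times\chi\overline{\hh_n}\bigr)\,dx\\
&=i\om\int_{\Om_{2R}}|\chi\ee_n|^2\,dx+o(1).
\end{align*}
On the other hand, the continuity of the trace and the equation $\rot\hh_n=-i\om\ee_n$ yield
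\[
\|\uu_n\|^2_{\hcg{-1/2}}\le C\int_{\Om_R}\bigl(|\hh_n|^2+\om^2|\ee_n|^2\bigr)\,dx\le C\om^2\int_{\Om_{2R}}|\chi\ee_n|^2\,dx+o(1).
\]
The lemma follows with $c_0=1/(C\om)$.\qed

\begin{thebibliography}{99}

\bibitem{BenLem08}
A.~Bendali and K.~Lemrabet.
Asymptotic analysis of the scattering of a time-harmonic electromagnetic wave by a perfectly conducting metal coated with a thin dielectric shell.
\emph{Asymptot. Anal.}, 57:199--227, 2008.

\bibitem{BoChCi14a}
A.-S.~Bonnet-Ben~Dhia, L.~Chesnel, and P.~Ciarlet, Jr.
T-coercivity for the Maxwell problem with sign-changing coefficients.
\emph{Comm. Partial Differential Equations}, 39:1007--1031, 2014.

\bibitem{BoChCi14b}
A.-S.~Bonnet-Ben~Dhia, L.~Chesnel, and P.~Ciarlet, Jr.
Two-dimensional Maxwell's equations with sign-changing coefficients.
\emph{Appl. Numer. Math.}, 79:29--41, 2014.

\bibitem{Buf05}
A.~Buffa.
Remarks on the discretization of some noncoercive operator with applications to heterogeneous Maxwell equations.
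\emph{SIAM J. Numer. Anal.}, 43:1--18, 2005.

\bibitem{BuCoSh02}
A.~Buffa, M.~Costabel, and D.~Sheen.
On traces for $H(\mathrm{curl},\Omega)$ in Lipschitz domains.
\emph{J. Math. Anal. Appl.}, 276:845--867, 2002.

\bibitem{Ces96}
M.~Cessenat.
\emph{Mathematical Methods in Electromagnetism: Linear Theory and Applications}.
World Scientific, 1996.

\bibitem{Cha16}
N.~Chaulet.
The electromagnetic scattering problem with generalized impedance boundary conditions.
\emph{ESAIM Math. Model. Numer. Anal.}, 50(3):905--920, 2016.
Statement numbers refer to the preprint arXiv:1312.1089 (2013).

\bibitem{ColKre13}
D.~Colton and R.~Kress.
\emph{Inverse Acoustic and Electromagnetic Scattering Theory}.
Springer, third edition, 2013.

\bibitem{Cos90}
M.~Costabel.
A remark on the regularity of solutions of Maxwell's equations on Lipschitz domains.
\emph{Math. Methods Appl. Sci.}, 12:365--368, 1990.

\bibitem{DurHadJol06}
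M.~Durufl\'e, H.~Haddar, and P.~Joly.
Higher order generalized impedance boundary conditions in electromagnetic scattering problems.
\emph{C. R. Physique}, 7:533--542, 2006.

\bibitem{EllKar22}
M.~Eller and I.~M.~Karabash.
M-dissipative boundary conditions and boundary tuples for Maxwell operators.
\emph{J. Differential Equations}, 325:82--118, 2022. arXiv:2110.04586.

\bibitem{Mon03}
P.~Monk.
\emph{Finite Element Methods for Maxwell's Equations}.
Oxford University Press, 2003.

\bibitem{NguSil20}
H.-M.~Nguyen and S.~Sil.
Limiting absorption principle and well-posedness for the time-harmonic Maxwell equations with anisotropic sign-changing coefficients.
\emph{Comm. Math. Phys.}, 379:145--176, 2020. arXiv:1909.10752.

\bibitem{NiKoLu22}
J.~Nick, B.~Kov\'acs, and C.~Lubich.
Time-dependent electromagnetic scattering from thin layers.
\emph{Numer. Math.}, 150:1123--1164, 2022.

\bibitem{Pee61}
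J.~Peetre.
Another approach to elliptic boundary problems.
\emph{Comm. Pure Appl. Math.}, 14:711--731, 1961.

\end{thebibliography}

\end{document}
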